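# SHARP EXIT LAWS AND A NONLINEAR EYRING–KRAMERS FORMULA FOR SELF-STABILIZING DIFFUSIONS

Claude

*Autonomous unpublished manuscript*

Exit times of self-stabilizing diffusions with small noise are known on the logarithmic scale. We determine them up to a factor $1+o(1)$. For domains with noncritical boundary, and without convexity or gradient structure, the exit time is asymptotically exponential and independent of the exit location. Its mean is that of an explicit classical diffusion, in general not the one obtained by freezing the law at the equilibrium. We then treat the passage over a saddle point. If the second well is the deeper one, the escaped mass changes the barrier, and we obtain a sharp formula for the quantiles of the passage time. Depending on the geometry, this time may become asymptotically deterministic, or Kramers' law may fail altogether.

## 1. Introduction.

A self-stabilizing diffusion describes one member of an infinite population of particles that follow a vector field $V$, feel a weak Brownian noise, and attract each other with a force $\Phi$. Its position solves the $d$-dimensional equation

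$$dX_t=V(X_t)\,dt-\int_{\mathbb R^d}\Phi(X_t-x)\,du_t^\varepsilon(x)\,dt+\sqrt\varepsilon\,dW_t,\qquad X_0=x_0,\tag{1.1}$$

where $u_t^\varepsilon$ is the law of $X_t$. For small $\varepsilon$ the population gathers near a stable zero $a$ of $V$. Replacing $u_t^\varepsilon$ by $\delta_a$ gives the *frozen diffusion*

$$dY^\infty_t=[V(Y_t^\infty)-\Phi(Y_t^\infty-a)]\,dt+\sqrt\varepsilon\,dW_t,\qquad Y_0^\infty=a.\tag{1.2}$$

For globally contracting $V$, Herrmann, Imkeller and Peithmann [10] proved that the exit time $\tau_D$ of $X$ from a domain $D$ attracted to $a$ obeys Kramers' law. That is, $\varepsilon\log\tau_D$ and $\varepsilon\log\mathbb E\tau_D$ tend to the exit cost of (1.2).

Our aim is to find the asymptotics of $\tau_D$ itself, and to allow a saddle point on the boundary. At this precision the frozen diffusion is inadequate, for two reasons.

First, the mean and covariance of $u_t^\varepsilon$ differ from those of $\delta_a$ by terms of order $\varepsilon$. They add a term $\varepsilon g$ to the drift. We show that $\tau_D/\mathbb E\tau_D$ is asymptotically exponential, and that $\mathbb E\tau_D$ is equivalent to the mean exit time of the corrected diffusion (Theorem 4.2). In the gradient case the correction is an explicit constant factor (Theorem 4.3).

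Second, particles that cross a saddle may accumulate on the other side. This effect is negligible if the second well is shallower than the first (Theorem 4.5). If it is deeper, the barrier $H(p)$ and the Eyring–Kramers rate $\lambda_\varepsilon(p)$ depend on the escaped mass $p$. We prove that the $q$-quantile of the passage time is equivalent to

$$\int_0^q\frac{dp}{(1-p)\lambda_\varepsilon(p)}$$

as long as the double-well structure persists (Theorem 4.6). If $H$ decreases, the escape accelerates itself. The exit time from the basin of attraction is then asymptotically deterministic, and shorter than the Eyring–Kramers time by a factor of order $\varepsilon$. In dimension one this happens for every strictly increasing attraction for which the second well is deeper. If $H$ increases, $\varepsilon$ times the logarithm of the passage time has no constant limit.

The result of [10] has been extended in several directions. Tugaut gave another proof in the convex case [14] and treated intervals in a one-dimensional double-well landscape [15]. The closest works are those of Aleksian and Tugaut [1], who removed convexity in the gradient case, and of Aleksian and Villeneuve [2], who allow general coefficients. Both are logarithmic results for boundaries without critical points. Without convexity, neither gives an upper bound for the mean exit time of $X$. That bound, the exponential law (even for convex potentials), the prefactor and the case of a saddle on the boundary are all listed as open in Section 2.5 of [1]. We need smoother coefficients than these papers, and we keep the noise additive.

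For classical diffusions the exponential law is due to Day [6]; see [13] for a coupling proof. Sharp rates are found in [5] and [12]. Transition costs that depend on the solution were studied on the logarithmic scale by Freidlin and Koralov [8] for quasi-linear equations, and by M. Herrmann, Niethammer and Velázquez [9] for constrained Fokker–Planck equations. Corrections of order $\varepsilon$ to one-dimensional stationary laws of (1.1) appear in Herrmann and Tugaut [11].

The paper proceeds as follows. Section 2 expands the drift of (1.1) with an error of order almost $\varepsilon^2$. Section 3 shows that such an error does not affect sharp exit rates, and computes these rates. The main theorems are stated and proved in Section 4. Section 5 contains consequences and examples.

## 2. Second-order asymptotics of the interaction drift.

We write $B_\delta(x)$ for open balls, and $B_R=B_R(0)$. The letters $c,C$ denote positive constants independent of $\varepsilon$, and $O(\varepsilon^\infty)$ means $O(\varepsilon^n)$ for every $n$. A matrix is *stable* if its eigenvalues have negative real parts. We put $D^2f:\Sigma=\sum_{k,l}\Sigma_{kl}\partial_k\partial_lf$ and

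$$L=\varepsilon^{-3/2},\qquad t_k=kL,\qquad r=\sqrt\varepsilon\log(1/\varepsilon).$$

The following assumption on (1.1) is always in force.

ASSUMPTION 2.1.

(i) $V$ and $\Phi$ are of class $C^4$, and $|\Phi(x)-\Phi(y)|\le|x-y|(C+|x|^n+|y|^n)$ for some $n$.

(ii) $\Phi(x)=\phi(|x|)x/|x|$, where $\phi$ is nondecreasing and $\phi(0)=0$.

(iii) $\langle h,DV(x)h\rangle\le-c|h|^2$ for all $h$ and all $x$ outside some ball.

(iv) $V(a)=0$, the matrix $DV(a)$ is stable, and the solution of $\dot\psi=V(\psi)$, $\psi_0=x_0$, converges to $a$.

By Theorem 2.13 of [10], equation (1.1) has a unique strong solution, with moments of all orders. It is a time-inhomogeneous diffusion with drift

$$\beta_t(x)=V(x)-\mathbb E\,\Phi(x-X_t).$$

LEMMA 2.2. *Every moment of $X_t$ is bounded uniformly in $t\ge0$ and $\varepsilon\le1$. For each $\Lambda>0$, all sufficiently large $R$ satisfy*

$$\mathbb P\Big(\sup_{t\le e^{\Lambda/\varepsilon}}|X_t|\ge R\Big)\le e^{-1/\varepsilon}.\tag{2.1}$$

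PROOF. Lemmas 2.2 and 2.4 of [10] give $\langle x,V(x)\rangle\le C-c|x|^2$ and

$$\langle x-y,\beta_t(x)-\beta_t(y)\rangle\le C-c|x-y|^2.\tag{2.2}$$

As in [10], let $\tilde X$ be an independent copy of $X$. By symmetry, $\mathbb E\langle X_t,\Phi(X_t-\tilde X_t)\rangle\ge0$. Itô's formula therefore shows that $\mathbb E|X_t|^2$ and $\mathbb E|X_t-\tilde X_t|^{2n}$ satisfy inequalities $f'\le C-cf$. Since $\mathbb E|X_t-\mathbb EX_t|^{2n}\le\mathbb E|X_t-\tilde X_t|^{2n}$, all moments are bounded.

Hence $\beta_t$ is uniformly bounded on bounded sets, and (2.2) yields $\langle x,\beta_t(x)\rangle\le C-c|x|^2$. For a small fixed $\gamma>0$, the generator applied to $e^{\gamma|x|^2/\varepsilon}$ is then at most $e^{C/\varepsilon}$. By optional stopping, the probability in (2.1) is at most $e^{(C+\Lambda-\gamma R^2)/\varepsilon}$. □

The law of $X_t$ will be close to a measure with one or two atoms. A *configuration* consists of distinct points $a_i$ and weights $\alpha_i\ge0$ with sum $1$. Put

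$$b(x)=V(x)-\sum_j\alpha_j\Phi(x-a_j),\qquad J_i=Db(a_i),$$

and define a linear map on families $w=(w_i)$ of vectors by

$$(Mw)_i=J_iw_i+\alpha_i\sum_jD\Phi(a_i-a_j)w_j.$$

The map $M$ has the same eigenvalues as the Jacobian of the system $\dot y_i=V(y_i)-\sum_j\alpha_j\Phi(y_i-y_j)$ at $(a_i)$. For positive weights this follows by substituting $w_i=\alpha_i(y_i-a_i)$, and in general by continuity.

DEFINITION 2.3. The configuration is *stable* if $b(a_i)=0$ for all $i$, and $M$ and all $J_i$ are stable. In this case define matrices $\Sigma_i$ and vectors $m_i$ by

$$J_i\Sigma_i+\Sigma_iJ_i^{T}=-I,\qquad (Mm)_i=-\frac{\alpha_i}2\Big[D^2b(a_i):\Sigma_i-\sum_j\alpha_jD^2\Phi(a_i-a_j):\Sigma_j\Big].$$

The *corrector* of the configuration is

$$g(x)=\sum_j\Big[D\Phi(x-a_j)m_j-\frac{\alpha_j}2D^2\Phi(x-a_j):\Sigma_j\Big].\tag{2.3}$$

The single point $a$ is a stable configuration, with $M=DV(a)$ and $J=DV(a)-\phi'(0)I$. As $D^2\Phi(0)=0$, it has $m=-\frac12DV(a)^{-1}(D^2V(a):\Sigma)$.

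Call the noise *$\eta$-tame* on an interval if $\sqrt\varepsilon|W_u-W_v|\le\eta$ for all $u,v$ in the interval with $|u-v|\le1$. On an interval of length $T$, this fails with probability at most $C(1+T)e^{-c\eta^2/\varepsilon}$.

PROPOSITION 2.4. *Given a compact family of stable configurations, there are $\delta_0,\gamma,C>0$ with the following property. Let $\delta\le\delta_0$, let $\varepsilon$ be small, and suppose that a configuration of the family and a time $s$ satisfy*

$$|\mathbb P(X_s\in B_\delta(a_i))-\alpha_i|\le\varepsilon^8\quad\text{for all }i.\tag{2.4}$$

*Let $\Omega_i$ be the event that $X_s\in B_\delta(a_i)$ and the noise is $r$-tame on $[s,s+4L]$.*

(a) *On $\Omega_i$ we have $|X_t-a_i|\le C(\delta e^{-\gamma(t-s)}+r)$ for $s\le t\le s+4L$.*

(b) *For $s+L\le t\le s+4L$ we have $\beta_t=b+\varepsilon g+O(r^4)$ on bounded sets, uniformly in $s$, $t$ and the configuration.*

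PROOF. Shift time so that $s=0$, with $W$ denoting the increments after $s$. On $\Omega_i$ put $e_t=X_t-a_i$. Define $u(t)=\max_i\sup_{\Omega_i}|e_t|$, $w_i(t)=\mathbb E[e_t;\Omega_i]$ and

$$f_t(x)=-\sum_j\mathbb E[\Phi(x-a_j-e_t)-\Phi(x-a_j);\Omega_j].$$

We have $\mathbb P(\Omega_i)=\alpha_i+O(\varepsilon^8)$. By Lemma 2.2 and the Cauchy–Schwarz inequality, $\beta_t=b+f_t+O(\varepsilon^4)$ on bounded sets. Tameness is invariant under $W\mapsto-W$, and $W$ is independent of $X_0$. Thus *odd functionals of $W$ have integral zero over each $\Omega_i$.*

*Step* 1: Pathwise bound. While $u\le1$, Taylor's formula gives on $\Omega_i$

$$de_t=\Big[J_ie_t+\sum_jD\Phi(a_i-a_j)w_j+O(u^2+\varepsilon^4)\Big]dt+\sqrt\varepsilon\,dW_t.$$

Integration over $\Omega_i$ yields $\dot w=Mw+O(u^2+\varepsilon^4)$. The process $\xi_t=\sqrt\varepsilon\int_0^te^{J_i(t-v)}dW_v$ is $O(r)$ on $\Omega_i$, by tameness and integration by parts.

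Choose $\gamma$ such that $e^{Mt}$ and $e^{J_it}$ are $O(e^{-3\gamma t})$. Variation of constants, first for $w$ and then for $e$, gives

$$u(t)\le C\delta e^{-2\gamma t}+Cr+C\int_0^te^{-2\gamma(t-v)}u(v)^2\,dv.$$

As long as $u\le\delta_1:=\min(1,\gamma/C)$, Gronwall's lemma yields $u(t)\le C\delta e^{-\gamma t}+2Cr$. This is at most $\delta_1/2$ if $\delta_0$ and $\varepsilon$ are small. The drift is locally bounded and the noise is tame, so $u$ needs a fixed positive time to pass from $\delta_1/2$ to $\delta_1$. The bound therefore extends to $[0,4L]$, which proves (a).

*Step* 2: Second and third moments. After each use of variation of constants we wait a time $L/5$, which makes the initial term $O(\varepsilon^\infty)$.

For $t\ge L/5$ we have $u=O(r)$. For $t\ge2L/5$ it follows that $w=O(r^2)$, and so $f_t=O(r^2)$ in $C^2$ on bounded sets. On $\Omega_i$ we then have

$$de_t=\big[J_ie_t+\tfrac12D^2b(a_i):e_t^{\otimes2}+f_t(a_i)+O(r^3)\big]dt+\sqrt\varepsilon\,dW_t.$$

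This gives $e=\xi+O(r^2)$ for $t\ge3L/5$. In turn, $e=\xi+\zeta+O(r^3)$ for $t\ge4L/5$, where

$$\zeta_t=\int_{3L/5}^te^{J_i(t-v)}\big[\tfrac12D^2b(a_i):\xi_v^{\otimes2}+f_v(a_i)\big]dv=O(r^2).$$

Since $f$ is deterministic, $\zeta$ is even in $W$, whereas $\xi$ is odd. So $\xi\otimes\zeta$ and $\xi^{\otimes3}$ have integral zero over $\Omega_i$. Moreover $\mathbb E\xi_t^{\otimes2}=\varepsilon\Sigma_i+O(\varepsilon^\infty)$. Hence

$$\mathbb E[e_t^{\otimes2};\Omega_i]=\varepsilon\alpha_i\Sigma_i+O(r^4),\qquad\mathbb E[e_t^{\otimes3};\Omega_i]=O(r^4).$$

*Step* 3: The means. Taylor's formula with fourth-order remainder now gives, for $t\ge4L/5$,

$$f_t(x)=\sum_j\Big[D\Phi(x-a_j)w_j-\frac{\varepsilon\alpha_j}2D^2\Phi(x-a_j):\Sigma_j\Big]+O(r^4),$$

$$\dot w_i=J_iw_i+\frac{\varepsilon\alpha_i}2D^2b(a_i):\Sigma_i+\alpha_if_t(a_i)+Df_t(a_i)w_i+O(r^4).$$

The term $Df_t(a_i)w_i$ is $O(r^4)$, so $\dot w=M(w-\varepsilon m)+O(r^4)$. Thus $w=\varepsilon m+O(r^4)$ for $t\ge L$, and (b) follows. □

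COROLLARY 2.5. *For each $\delta>0$, $\mathbb P(\sup_{t\le t_4}|X_t-\psi_t|>\delta)=O(\varepsilon^\infty)$.*

PROOF. On a fixed interval $[0,T]$, the process $X$ satisfies a large deviations principle whose good rate function vanishes only at $\psi$ ([10], Theorem 3.4). Take $\delta'$ much smaller than $\delta$, and $T$ such that $\psi_t\in B_{\delta'/2}(a)$ for $t\ge T$. Then apply Proposition 2.4(a) with $s=T$ and radius $\delta'$. □

## 3. Exit rates for almost homogeneous diffusions.

This section concerns classical diffusions with noise $\sqrt\varepsilon W$. Drifts are measurable in time and locally Lipschitz in space. We work with time windows of length $L$. They are long enough for the starting point to be forgotten, and short enough for a drift error $O(r^4)$ to be harmless even for exponentially rare events.

### 3.1. *Comparison of rare events.*

The next lemma combines Girsanov's theorem with Hölder's inequality, as in the proof of dimension-free Harnack inequalities [3].

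LEMMA 3.1. *Let $P,P'$ be the laws on $[0,T]$ of two diffusions with the same starting point, stopped on leaving a bounded open set $O$. Suppose that their drifts at time $t$ differ by at most $\eta(t)$ on $O$, and put $k^2=\frac1{2\varepsilon}\int_0^T\eta^2dt$. Then every event $E$ satisfies*

$$\Big|\sqrt{-\log P(E)}-\sqrt{-\log P'(E)}\Big|\le k.$$

*In particular, $|P(E)-P'(E)|\le k$.*

PROOF. The laws are equivalent. For $q>1$, the $q$th moment of the Girsanov density is at most $e^{q(q-1)k^2}$. Hence $P'(E)\le P(E)^{1-1/q}e^{(q-1)k^2}$. If $P(E)=e^{-x^2}$ with $x>k$, the choice $q=x/k$ gives $P'(E)\le e^{-(x-k)^2}$. Now exchange $P$ and $P'$. □

If $\eta\le\varepsilon^{15/8}$ and $T\le2L$, then $k\le\varepsilon^{5/8}=o(\sqrt\varepsilon)$. So for each fixed $\Lambda$, uniformly in $E$,

$$P'(E)=(1+o(1))P(E)+O(e^{-\Lambda/\varepsilon}).\tag{3.1}$$

Comparison with zero drift shows that, for any drift bounded on $O$ uniformly in $\varepsilon$, the exit time $\tau$ from $O$ satisfies

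$$\inf_{y\in O}\mathbb P_y(\tau\le1)\ge e^{-C/\varepsilon}.\tag{3.2}$$

### 3.2. *The exit probability in one window.*

ASSUMPTION 3.2. The vector fields $b^\varepsilon$ converge to $b$ in $C^1$ on bounded sets. The bounded open set $O$ contains a zero $a$ of $b$ with $Db(a)$ stable. One of the following holds.

(A) Every orbit of $b$ starting in $\overline O$ converges to $a$.

(B) $b=-\nabla\bar U$, and the only critical points in $\overline O$ are $a$ and a nondegenerate saddle $z$.

Let $Y$ have drift $b^\varepsilon$. Put $\lambda=1/\mathbb E_a\tau(Y)$, and let $\pi$ be the law of $Y_\tau$ under $\mathbb P_a$. We call $\lambda$ the *rate* of $(b^\varepsilon,O)$.

A *companion* of $Y$ is a diffusion $\xi$ whose drift differs from $b^\varepsilon$ by at most $\varepsilon^{15/8}$ on $[0,\infty)\times O$. Time shifts of companions are companions. If this bound holds only on a time interval, we extend the drift by $b^\varepsilon$; the estimates below then apply to events in that interval.

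PROPOSITION 3.3. *Let $\delta>0$, and let $K$ be a compact set of points whose orbits under $b$ stay in $O$ and converge to $a$. Then $e^{-C/\varepsilon}\le\lambda\le e^{-c/\varepsilon}$. For small $\varepsilon$ the following hold uniformly over companions $\xi$, starting points $y$ and Borel sets $N\subset\partial O$.*

(a) *For $y\in K$, $\mathbb P_y(\tau\le2L)\le e^{-c/\varepsilon}$. For $y\in O$, $\mathbb P_y(\tau>L,\ \xi_L\notin B_\delta(a))\le e^{-c/\varepsilon}$.*

(b) *For $y\in O$, $\mathbb P_y(L<\tau\le2L)\le2\lambda L$, and hence $\mathbb P_y(L<\tau\le t)\le2\lambda t$. For $y\in K$,*

$$\mathbb P_y(L<\tau\le2L,\ \xi_\tau\in N)=\lambda L\,(\pi(N)+o(1)).$$

(c) *For $y\in O$ and $n\in\mathbb N$, $\mathbb P_y(\lambda\tau>n)\le2^{-n}$ and $\lambda\mathbb E_y\tau=\mathbb P_y(\tau>L)+o(1)$. For $y\in K$ and fixed $s>0$,*

$$\mathbb P_y(\lambda\tau\le s,\ \xi_\tau\in N)=(1-e^{-s})\pi(N)+o(1).$$

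PROOF. Put $\ell=\log^2(1/\varepsilon)$. Steps 1–3 concern $Y$ itself.

If the noise is $\eta$-tame for a small fixed $\eta$, Gronwall's lemma and the stability of $a$ show that paths from $K$ stay in $O$. Likewise, paths from $\overline B_\rho(a)$ stay in $B_\delta(a)$ if $\rho$ is small. Up to time $2L$, both statements therefore hold with probability at least $1-e^{-c/\varepsilon}$.

*Step* 1: Return to the equilibrium. We claim that for each small $\rho>0$

$$\sup_{y\in O}\mathbb P_y\big(Y_t\in O\setminus B_\rho(a)\text{ for all }t\le\ell\big)\to0.\tag{3.3}$$

In case (A) this holds because the flow brings $\overline O$ into $B_{\rho/2}(a)$ in bounded time.

In case (B), fix a small $\rho'>0$. For small $\varepsilon$, a path as in (3.3) with $r$-tame noise lies in $B_{\rho'}(z)$ throughout $[\ell/3,2\ell/3]$. Otherwise time shifts and the Arzelà–Ascoli theorem would produce a complete orbit of $b$ in $\overline O\setminus B_\rho(a)$ other than $z$. Both its limit sets would be $\{z\}$, which is impossible for a gradient flow.

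It remains to bound the probability of staying in $B_{\rho'}(z)$ for a time $\ell/3$. Let $\Delta$ be the difference of two solutions with the same noise that stay in this ball, and let $S=Db(z)$. Then $\dot\Delta=(S+E_t)\Delta$ with $\|E_t\|$ small. Since $S$ is symmetric and invertible,

$$\frac d{dt}\langle\Delta,S\Delta\rangle\ge c|\Delta|^2\ge c'\langle\Delta,S\Delta\rangle.$$

Suppose that $\Delta_0$ is parallel to a fixed eigenvector of $S$ with positive eigenvalue, and that both solutions stay for a time $\ell/4$. Then $|\Delta_0|\le Ce^{-c\ell}$. So for each noise path, the starting points that stay this long have Lebesgue measure at most $Ce^{-c\ell}$.

Now set the drift to zero during $[0,\varepsilon]$. The position at time $\varepsilon$ then has density at most $\varepsilon^{-d}$. By Fubini's theorem, the modified process stays in the ball for a time $\ell/3$ with probability at most $C\varepsilon^{-d}e^{-c\ell}\to0$. Lemma 3.1 applies with bounded $k$, and proves (3.3).

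Iterating (3.3) $\lfloor L/\ell\rfloor$ times and using the preliminary observation proves (a) for $Y$.

*Step* 2: Loss of memory. Let $\tilde Y$ be the process $Y$ restarted at $a$ whenever it hits $\partial O$, and let $\tilde P_t$ be its semigroup. This device is familiar from quasi-stationary distributions; see [4]. By Step 1, $\tilde Y_\ell$ lies in a prescribed small neighborhood of $a$ with probability $1-o(1)$, uniformly in the starting point.

Near $a$, the field $b^\varepsilon$ is uniformly contracting for a suitable Euclidean norm. Two copies started there with the same noise are thus within $Ce^{-c\ell}$ of each other after a time $\ell$, with probability $1-o(1)$.

For starting points $x,x'$ this close, $Y^{x'}_t+(1-t)(x-x')$ starts at $x$ and equals $Y_1^{x'}$ at time $1$. Its drift is within $C|x-x'|$ of $b^\varepsilon$. By Lemma 3.1, the laws at time $1$ from $x$ and $x'$ are at total variation distance $o(1)$.

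Consequently any two laws $\tilde P_{3\ell}(y,\cdot)$ are at distance at most $1/2$. So there is an invariant law $\nu$, and

$$\sup_y\|\tilde P_t(y,\cdot)-\nu\|_{TV}\le2^{-\lfloor t/3\ell\rfloor}\le\exp(-\varepsilon^{-5/4}),\qquad t\ge L/2.\tag{3.4}$$

*Step* 3: One window. Put $h_N(y)=\mathbb P_y(\tau\le L,Y_\tau\in N)$ and $h=h_{\partial O}$. For the moment define $\lambda$ and $\pi$ by $\lambda L=\nu(h)$ and $\pi(N)=\nu(h_N)/\nu(h)$. By (3.2), $\lambda\ge e^{-C/\varepsilon}$. Thus (3.4) gives

$$\tilde P_th_N=\lambda L(\pi(N)+o(1))\quad\text{uniformly on }O,\qquad t\ge L/2.$$

We have

$$\mathbb P_y(t<\tau\le t+L,\ Y_\tau\in N)=\tilde P_th_N(y)-\mathbb E_y[h_N(\tilde Y_t);\tau\le t].\tag{3.5}$$

In particular, this probability is at most $(1+o(1))\lambda L$ for $t\ge L/2$.

Take $t=L$ and $y\in K$, and apply the strong Markov property at $\tau$ to the last term of (3.5). The event $\{\tau\le L/2\}$ contributes at most $2\lambda L\,\mathbb P_y(\tau\le L/2)$. The event $\{L/2<\tau\le L\}$ has probability at most $2\lambda L$, and

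$$\sup_{s\le L}\tilde P_sh(a)\le\mathbb P_a(\tau\le2L)=o(1).$$

So the last term of (3.5) is $o(\lambda L)$. This proves (b) for $Y$, and comparison with (a) gives $\lambda\le e^{-c/\varepsilon}$. By (3.1), statements (a) and (b) hold for all companions.

*Step* 4: Summation. For a companion put $S_k=\mathbb P_y(\tau>t_k)$. The Markov property, (a) and (b) give, uniformly in $k\ge1$ and $y\in O$,

$$\mathbb P_y(t_{k+1}<\tau\le t_{k+2},\ \xi_\tau\in N)=\lambda L(\pi(N)S_k+o(1)),\tag{3.6}$$

as well as $S_k-S_{k+1}\le2\lambda L$. Hence $S_{k+2}=(1-\lambda L)S_{k+1}+o(\lambda L)$, and therefore $S_k=S_1e^{-\lambda t_k}+o(1)$ uniformly.

In particular $\mathbb P_y(\lambda\tau>1)\le1/2$, and the Markov property gives the geometric tail. The formula for the mean follows by integration, and the joint law by summing (3.6).

Taking $y=a$ shows that the provisional $\lambda$ and $\pi$ agree with the original ones up to a factor $1+o(1)$ and an error $o(1)$, respectively. The constants $2$ and $1/2$ above leave room for this change. □

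We shall apply the proposition to drifts depending continuously on a parameter in a compact set. The estimates are then uniform in the parameter, since they hold along every sequence $\varepsilon_n\to0$ with convergent parameters. The same remark applies to Proposition 3.5 below.

### 3.3. *Evaluation of the rate.*

Call a bounded domain $D\ni a$ *noncritical* for $b$ if it is the interior of its closure, is positively invariant under the flow of $b$, and satisfies (A). Its exit cost is

$$Q(D)=\inf\Big\{\tfrac12\int_0^T|\dot\varphi-b(\varphi)|^2dt:\ T>0,\ \varphi_0=a,\ \varphi_T\in\partial D\Big\}.$$

If $b=-\nabla\bar U$, then $Q(D)=2(\min_{\partial D}\bar U-\bar U(a))$.

LEMMA 3.4. *If $D$ is noncritical and $b^\varepsilon=b+O(\varepsilon)$, the rate of $(b^\varepsilon,D)$ satisfies $\varepsilon\log\lambda\to-Q(D)$.*

PROOF. For $b^\varepsilon=b$ this is the Freidlin–Wentzell theorem ([7], Theorem 5.7.11). In general apply Lemma 3.1 to the event $\{L<\tau\le2L\}$. Here $k^2=O(\varepsilon L)=o(1/\varepsilon)$, so Proposition 3.3(b) gives the claim. □

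A $C^3$ function $\bar U$ is a *double well* if it has the following properties.

- It tends to infinity, and $\langle x,\nabla\bar U(x)\rangle>0$ for large $|x|$.
- Its only critical points are two nondegenerate minima $a_0,a_1$ and a nondegenerate saddle $z$ of index one.
- The two unstable orbits of $z$ end in $a_0$ and $a_1$, respectively.

Its basins of attraction $D_0,D_1$ are separated by the stable manifold of $z$. We write $-\omega$ for the negative eigenvalue of $\nabla^2\bar U(z)$.

PROPOSITION 3.5.

(a) *Let $D$ be noncritical for $-\nabla\bar U$. Let $G\in C^2$ take a single value $G_*$ on the set of minimizers of $\bar U|_{\partial D}$. Then the rates $\lambda_G$ of $(-\nabla(\bar U+\varepsilon G),D)$ and $\lambda_0$ of $(-\nabla\bar U,D)$ satisfy $\lambda_G/\lambda_0\to e^{-2(G_*-G(a))}$.*

(b) *Let $\bar U$ be a double well, and let $U^\varepsilon\to\bar U$ in $C^3$ on bounded sets, with critical points $a^\varepsilon\to a_0$ and $z^\varepsilon\to z$. Let $\Gamma\subset D_1$ be a compact neighborhood of $a_1$, and let $R$ be large. The rate of $(-\nabla U^\varepsilon,B_R\setminus\Gamma)$ is equivalent to*

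$$\frac\omega{2\pi}\sqrt{\frac{\det\nabla^2\bar U(a_0)}{|\det\nabla^2\bar U(z)|}}\;e^{-2(U^\varepsilon(z^\varepsilon)-U^\varepsilon(a^\varepsilon))/\varepsilon}.\tag{3.7}$$

(c) *If moreover $U^\varepsilon-\bar U=O(\varepsilon)$ in $C^3$, the rate of $(-\nabla U^\varepsilon,B_R\cap D_0)$ is equivalent to twice (3.7).*

For a fixed potential, formulas like (b) and (c) are classical [5, 12]. We need potentials that depend on $\varepsilon$, so we include a proof, which follows the Dirichlet form computation of [5].

PROOF. Write $U^\varepsilon$ for the potential, $O$ for the domain, and $a=a_0$. Put

$$\mu(dx)=e^{-2U^\varepsilon/\varepsilon}dx,\qquad Z=\mu(O),\qquad\mathcal E(f)=\frac\varepsilon2\int_O|\nabla f|^2d\mu.$$

The function $v(y)=\lambda\mathbb E_y\tau$ belongs to $H_0^1(O)$, and $\mathcal E(v,f)=\lambda\int f\,d\mu$ for all $f\in H^1_0(O)$. For irregular $O$ this follows by exhaustion with smooth open sets.

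By Proposition 3.3, $v\le1+o(1)$, and $v\to1$ uniformly on the compact sets $K$ considered there. In case (b), $v\to0$ uniformly on the part of $O$ in any compact subset of $D_1$, because the flow takes such a set into the interior of $\Gamma$ in bounded time.

By this last fact and the strong Markov property, enlarging $\Gamma$ to another compact subset of $D_1$ changes $\lambda$ only by a factor $1+o(1)$. So in all cases we may assume that $a$ is the unique minimizer of $\bar U$ on $\overline O$. Then $\mu/Z$ concentrates at $a$. The weak equation and the Cauchy–Schwarz inequality give

$$\lambda Z\sim\mathcal E(v),\qquad\lambda Z\le(1+o(1))\mathcal E(f)\tag{3.8}$$

for every $f\in H_0^1(O)$ with $0\le f\le1$ that equals $1$ on a fixed neighborhood of $a$.

*Step* 1: Proof of (a). Let $(G',G'')$ be $(0,G)$ or $(G,0)$, and mark the corresponding objects by primes. Fix $\eta>0$ and an open neighborhood $\mathcal N$ of the minimizers on $\partial D$. Put $f=\min(1,v'/(1-\eta))$. For small $\varepsilon$, this function equals $1$ on any given compact subset of $D$.

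Take a smooth $\chi$ that equals $1$ near $\partial D\setminus\mathcal N$ and is supported where $\bar U\ge\min_{\partial D}\bar U+c$. Testing the equation for $v'$ with $\chi^2v'$ gives

$$\frac\varepsilon4\int\chi^2|\nabla v'|^2d\mu'\le\int\big(\varepsilon v'^2|\nabla\chi|^2+\lambda'\chi^2v'\big)d\mu'=o(\lambda'Z'),$$

where the last step uses Lemma 3.4. Thus only $\mathcal N$ contributes to the energy of $f$, and (3.8) yields

$$\lambda''Z''\le(1-\eta)^{-2}\Big(\sup_{\mathcal N}e^{-2(G''-G')}+o(1)\Big)\lambda'Z'.$$

Also $Z''/Z'\to e^{-2(G''-G')(a)}$. Shrink $\mathcal N$ and $\eta$, and use both choices of $(G',G'')$.

*Step* 2: Lower bound in (b). Use orthonormal coordinates $(x_1,x')$ centered at $z^\varepsilon$ in which $\nabla^2\bar U(z)=\mathrm{diag}(-\omega,A)$, with $D_0$ on the side $x_1<0$. Fix a small $\rho$ and a large $n$. For $|x'|\le n\sqrt\varepsilon$ we have $v(-\rho,x')\to1$ and $v(\rho,x')\to0$. The Cauchy–Schwarz inequality on each segment gives

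$$\mathcal E(v)\ge(1-o(1))\frac\varepsilon2\int_{|x'|\le n\sqrt\varepsilon}\Big(\int_{-\rho}^\rho e^{2U^\varepsilon/\varepsilon}dx_1\Big)^{-1}dx'.$$

The inner integral is equivalent to $\sqrt{\pi\varepsilon/\omega}\,\exp\{(2U^\varepsilon(z^\varepsilon)+\langle x',Ax'\rangle)/\varepsilon\}$. Letting $n\to\infty$, we obtain $\mathcal E(v)\ge(1-o(1))\mathcal C$, where

$$\mathcal C=\frac\omega{2\pi}(\pi\varepsilon)^{d/2}|\det\nabla^2\bar U(z)|^{-1/2}e^{-2U^\varepsilon(z^\varepsilon)/\varepsilon}.$$

*Step* 3: Upper bound in (b). For small $c$, the compact set $S=\{\bar U\le\bar U(z)+c\}\setminus B_{\rho/2}(z)$ avoids the stable manifold of $z$. It therefore splits into compact sets $S_i\subset D_i$. Within $B_\rho(z)$ we have $x_1\le-c'$ on $S_0$ and $x_1\ge c'$ on $S_1$.

Take cutoffs $\chi_0\in C_c^\infty(D_0\cap B_R)$, equal to $1$ near $S_0$, and $\chi\in C_c^\infty(B_\rho(z))$, equal to $1$ on $B_{\rho/2}(z)$. Put

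$$f=\chi F(x_1)+(1-\chi)\chi_0,\qquad F(x_1)=\sqrt{\frac\omega{\pi\varepsilon}}\int_{x_1}^\infty e^{-\omega s^2/\varepsilon}ds.$$

On $B_\rho(z)$ we have $U^\varepsilon+\omega x_1^2\ge U^\varepsilon(z^\varepsilon)+c''|x|^2$. By Laplace's method, $B_{\rho/2}(z)$ contributes $(1+o(1))\mathcal C$ to $\mathcal E(f)$.

The rest contributes $o(\mathcal C)$. Indeed, $|\nabla f|\le C\varepsilon^{-1/2}e^{-\omega x_1^2/\varepsilon}$ on $S\cap B_\rho(z)$, and $\nabla f=0$ on $S\setminus B_\rho(z)$. Outside $S\cup B_{\rho/2}(z)$ we have $|\nabla f|\le C\varepsilon^{-1/2}$ and $\bar U>\bar U(z)+c$.

Hence $\lambda\sim\mathcal C/Z$ by (3.8), and Laplace's method for $Z$ gives (3.7).

*Step* 4: Proof of (c). Near $z$, the boundary of $D_0$ is a $C^2$ graph $x_1=s(x')$, with $s=O(\varepsilon+|x'|^2)$ and $\nabla s=O(\varepsilon+|x'|)$. In Step 2, end the segments on this graph, where $v=0$. This halves the inner integral asymptotically. In Step 3, replace $F(x_1)$ by $(2F(x_1-s(x'))-1)_+$. This multiplies the integrand by four on half of the Gaussian region. Both bounds become $2\mathcal C$. □

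## 4. The exit problem.

We return to the self-stabilizing diffusion. From now on $b=V-\Phi(\cdot-a)$, and $g$ is the corrector of the single point $a$. The *corrected diffusion* is

$$dY_t^\varepsilon=(b+\varepsilon g)(Y_t^\varepsilon)\,dt+\sqrt\varepsilon\,dW_t,\qquad Y_0^\varepsilon=a.$$

It is only used until it leaves a bounded set. Exit times without an argument refer to $X$.

ASSUMPTION 4.1. The domain $D$ is noncritical for $b$, and $\psi_t\in D$ for all $t\ge0$.

THEOREM 4.2. *Under Assumption 4.1,*

$$\mathbb E\tau_D\sim\mathbb E\tau_D(Y^\varepsilon),\qquad\varepsilon\log\mathbb E\tau_D\to Q(D).$$

*Let $\pi_\varepsilon$ be the law of the exit point of $Y^\varepsilon$. For each $s>0$, uniformly in Borel sets $N\subset\partial D$,*

$$\mathbb P\big(\tau_D\le s\,\mathbb E\tau_D,\ X_{\tau_D}\in N\big)=(1-e^{-s})\pi_\varepsilon(N)+o(1).$$

The interaction is the gradient of $\mathcal A(x)=\int_0^{|x|}\phi(u)\,du$. Accordingly, the corrector (2.3) of any stable configuration equals $-\nabla G$, where

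$$G(x)=\sum_j\Big[\frac{\alpha_j}2\operatorname{tr}\big(D\Phi(x-a_j)\Sigma_j\big)-\langle\Phi(x-a_j),m_j\rangle\Big].\tag{4.1}$$

Let $G_0$ be this function for the single point $a$. If $V=-\nabla U$, put $U_0=U+\mathcal A(\cdot-a)$.

THEOREM 4.3. *Let Assumption 4.1 hold with $V=-\nabla U$. Suppose that $G_0$ takes a single value $G_*$ on the minimizers of $U_0|_{\partial D}$, as it does when the minimizer is unique. Then*

$$\frac{\mathbb E\tau_D}{\mathbb E\tau_D(Y^\infty)}\longrightarrow e^{2(G_*-G_0(a))}.$$

We next consider the passage over a saddle.

ASSUMPTION 4.4. We have $V=-\nabla U$, and $U_0$ is a double well with minima $a_0=a$ and $a_1$, saddle $z$ and basins $D_0,D_1$. Moreover, $\psi_t\in D_0$ for all $t\ge0$.

Fix compact neighborhoods $\Gamma_i\subset D_i$ of $a_i$, and define the *passage time*

$$\sigma=\inf\{t\ge0:X_t\in\Gamma_1\}.$$

For small $p\ge0$, the implicit function theorem gives a stable configuration $a_0(p),a_1(p)$ with weights $1-p,p$ and $a_i(0)=a_i$. Its drift is $b_p=-\nabla U_p$, where

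$$U_p=U+(1-p)\mathcal A(\cdot-a_0(p))+p\,\mathcal A(\cdot-a_1(p)).$$

Its corrector is $g_p=-\nabla G_p$. For $p=0$ this agrees with the earlier notation, since then $m_1=0$.

Call $p_*\in(0,1]$ *admissible* if this $C^1$ branch of stable configurations extends to $[0,p_*]$, and for each $p$ in that interval:

- $U_p$ is a double well with minima $a_0(p),a_1(p)$ and a saddle $z(p)$;
- $\Gamma_i$ is a neighborhood of $a_i(p)$ contained in its basin, for $i=0,1$;
- $U_p(a_1(p))<U_p(a_0(p))$.

If $U_0(a_1)<U_0(a)$, every sufficiently small $p_*$ is admissible. Indeed, $\langle x,b_p(x)\rangle\le C-c|x|^2$ confines the critical points to a fixed ball, on which $U_p\to U_0$ in $C^3$.

Let $H(p)=U_p(z(p))-U_p(a_0(p))$, and let $-\omega(p)$ be the negative eigenvalue of the Hessian at $z(p)$. Define

$$\lambda_\varepsilon(p)=\frac{\omega(p)}{2\pi}\sqrt{\frac{\det\nabla^2U_p(a_0(p))}{|\det\nabla^2U_p(z(p))|}}\;e^{-2[G_p(z(p))-G_p(a_0(p))]}\;e^{-2H(p)/\varepsilon}.\tag{4.2}$$

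THEOREM 4.5. *Let Assumption 4.4 hold with $U_0(a_1)>U_0(a)$. Then each of $\lambda_\varepsilon(0)\sigma$ and $2\lambda_\varepsilon(0)\tau_{D_0}$ converges in law to an exponential variable of mean $1$.*

THEOREM 4.6. *Let Assumption 4.4 hold with $U_0(a_1)<U_0(a)$. Let $p_*$ be admissible and $0<q_*<p_*$. Then, uniformly in $q\in[\varepsilon^2,q_*]$,*

$$\inf\{t:\mathbb P(\sigma\le t)\ge q\}\ \sim\ \Theta_\varepsilon(q):=\int_0^q\frac{dp}{(1-p)\lambda_\varepsilon(p)}.$$

We do not treat wells of equal depth. The three proofs below share one induction. Concentration of the law controls the drift in the next windows, by Proposition 2.4. Control of the drift in turn restores the concentration, by Proposition 3.3. Throughout, $\delta$ is small and fixed, and a time is *good* for a configuration if (2.4) holds at that time.

### 4.1. *Noncritical boundaries.*

PROOF OF THEOREMS 4.2 AND 4.3. *Step* 1: A larger domain. The basin of $a$ is open and contains $\overline D$. Take the union of the forward orbits of a small neighborhood of $\overline D$, and let $D'$ be the interior of its closure. Then $D'$ is noncritical and contains $\overline D$.

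We claim that $Q(D')>Q(D)$. A path from $a$ to $\partial D'$ costs at least $Q(D)$ up to its last visit to $\overline D$. Orbits from $\overline D$ stay in $\overline D$ and reach a small ball around $a$ within a fixed time $T$. If the remaining piece of the path had sufficiently small cost, Gronwall's lemma would keep it close to such an orbit until it ends or until time $T$. It could then neither reach $\partial D'$ by time $T$ nor avoid $D$ until then. This proves the claim.

Fix $\Lambda$ with $Q(D)<\Lambda<Q(D')$, and put $T^*=e^{\Lambda/\varepsilon}$. Let $\lambda,\lambda'$ be the rates of $b+\varepsilon g$ in $D,D'$. By Lemma 3.4, $\lambda T^*\ge e^{c/\varepsilon}$ and $\lambda'T^*\le e^{-c/\varepsilon}$.

*Step* 2: Control of the law. We show that every $t_k\in[t_1,T^*]$ is good for the single point $a$. For $k\le4$ this is Corollary 2.5.

Let $k\ge5$, and suppose that $t_1,\dots,t_{k-1}$ are good. Since $r^4=o(\varepsilon^{15/8})$, Proposition 2.4 shows that $X$ is a companion of $Y^\varepsilon$ on $[t_2,t_{k+3}]$. By Proposition 3.3(a) and (b) for $D'$,

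$$\mathbb P(X_{t_k}\notin B_\delta(a))\le\mathbb P(\tau_{D'}\le t_3)+2\lambda'T^*+e^{-c/\varepsilon}.$$

The right-hand side is $O(\varepsilon^\infty)$ and does not depend on $k$. So $t_k$ is good.

*Step* 3: Conclusion. The process $X$ is thus a companion on $[t_2,T^*]$. With probability $1-o(1)$ we have $\tau_D>t_2$ and $X_{t_2}\in B_\delta(a)$. Proposition 3.3(c) gives the asserted joint law, with $1/\lambda$ in place of $\mathbb E\tau_D$. Its geometric tail bound gives

$$\lambda\,\mathbb E(\tau_D\wedge T^*)\to1,\qquad\mathbb P(\tau_D>T^*)\le2^{-\lambda T^*/2}.$$

After $T^*$ the drift is still bounded on $D$, by Lemma 2.2. So (3.2) and the Markov property yield

$$\mathbb E(\tau_D-T^*)_+\le e^{C/\varepsilon}\,2^{-\lambda T^*/2}\to0.$$

Hence $\lambda\mathbb E\tau_D\to1$. Together with Lemma 3.4, this proves Theorem 4.2. Theorem 4.3 now follows from Proposition 3.5(a). □

### 4.2. *A shallow second well.*

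In this subsection and the next, fix $\Lambda>2\max H+2$, the maximum being taken over the values of $p$ under consideration. Choose $R$ large enough for (2.1) and Proposition 3.5, and such that $B_R$ contains $\Gamma_0$, $\Gamma_1$ and the closure of the orbit $\psi$. Put

$$O=B_R\setminus\Gamma_1,\qquad O'=B_R\setminus\Gamma_0,\qquad\tau=\tau_O.$$

Then

$$0\le\mathbb P(\tau\le t)-\mathbb P(\sigma\le t)\le e^{-1/\varepsilon},\qquad t\le e^{\Lambda/\varepsilon}.\tag{4.3}$$

Adding $\varepsilon G_p$ to $U_p$ changes the critical value at a nondegenerate critical point $x$ by $\varepsilon G_p(x)+O(\varepsilon^2)$. By Proposition 3.5(b), the rate of $(b_p+\varepsilon g_p,O)$ is therefore equivalent to $\lambda_\varepsilon(p)$. We write $\lambda'_\varepsilon(p)$ for the rate in $O'$, where the roles of the wells are exchanged.

PROOF OF THEOREM 4.5. Put $T'=\lceil1/\varepsilon\rceil/\lambda'_\varepsilon(0)$. The second well is shallower, so $\lambda_\varepsilon(0)T'\le e^{-c/\varepsilon}$. We show that every $t_k\in[t_1,e^{\Lambda/\varepsilon}]$ is good for the single point $a$. As before, we may assume that $k\ge5$ and that $X$ is a companion of $Y^\varepsilon$ on $[t_2,t_{k+3}]$.

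Let $s=\max(t_2,t_{k-1}-T')$. With probability $1-O(\varepsilon^\infty)$, the process visits $\Gamma_0$ during $[s,t_{k-1}]$. If $s=t_2$, this is Corollary 2.5. Otherwise it follows from (2.1) and the tail bound of Proposition 3.3(c) for $O'$.

By Proposition 3.3(a) and (b), the probability of leaving $O$ between the first such visit and time $t_k$ is at most

$$e^{-c/\varepsilon}+2\lambda_\varepsilon(0)(T'+L)=O(\varepsilon^\infty).$$

The second estimate of Proposition 3.3(a), applied on $[t_{k-1},t_k]$, now shows that $t_k$ is good.

So $X$ is a companion on $[t_2,e^{\Lambda/\varepsilon}]$. Apply Proposition 3.3(c) to $O$ and to $B_R\cap D_0$, and use Proposition 3.5 and (2.1). □

### 4.3. *A deep second well.*

PROOF OF THEOREM 4.6. Fix $q'\in(q_*,p_*)$ and put $p_k=\mathbb P(\tau\le t_k)$. We prove by induction that

$$t_k\text{ is good for the configuration with parameter }p_k\tag{4.4}$$

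for all $k\ge1$ with $p_k\le q'$ and $t_k\le e^{\Lambda/\varepsilon}$. For $k\le4$ this follows from Corollary 2.5, which also gives $p_4=O(\varepsilon^\infty)$. Let $k\ge5$ be such an index, and assume (4.4) for all smaller indices. The estimates below are uniform in $k$.

*Step* 1: Forward passages. Let $2\le j\le k$. By Proposition 2.4,

$$\beta_t=b_{p_{j-1}}+\varepsilon g_{p_{j-1}}+O(r^4)\quad\text{on }[t_j,t_{j+2}]\times B_R.$$

Proposition 3.3(b) gives $p_{j+2}-p_{j+1}\le e^{-c/\varepsilon}$. So all increments of $p_1,\dots,p_{k+2}$ are $O(\varepsilon^\infty)$. Since $b_p$ and $g_p$ are Lipschitz in $p$, the process $X$ is a companion on $[t_j,t_{j+2}]$ for the parameter $p_j$ as well.

Proposition 3.3(a), or Corollary 2.5 when $j=2$, gives

$$\mathbb P\big(\tau>t_j,\ X_{t_j}\notin B_\delta(a_0(p_j))\big)=O(\varepsilon^\infty).\tag{4.5}$$

By the Markov property at $t_j$ and Proposition 3.3(b),

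$$p_{j+2}-p_{j+1}=(1+o(1))(1-p_j)\lambda_\varepsilon(p_j)L.\tag{4.6}$$

*Step* 2: Backward passages. Let $\tau'=\inf\{t\ge\tau:X_t\notin O'\}$. Discard the events that $\tau\le t_3$ or that $X$ reaches $\partial B_R$ by time $t_k$; they have probability $O(\varepsilon^\infty)$. Then $\tau'\le t_k$ implies, for some $j\in\{2,\dots,k-2\}$, one of the events

$$\{\tau\le t_j,\ t_{j+1}<\tau'\le t_{j+2}\},\qquad\{t_j<\tau\le\tau'\le t_{j+2},\ X_\tau\in\Gamma_1\}.$$

The first has probability at most $2\lambda'_\varepsilon(p_j)L$. The second well is deeper, so $\lambda'_\varepsilon(p)\le e^{-c/\varepsilon}\lambda_\varepsilon(p)$ on $[0,p_*]$. By (4.6), this probability is at most $Ce^{-c/\varepsilon}(p_{j+2}-p_{j+1})$.

The second has probability at most $e^{-c/\varepsilon}(p_{j+2}-p_j)$. This follows from the strong Markov property at $\tau$ and Proposition 3.3(a) for $O'$ with $K=\Gamma_1$.

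Both bounds telescope when summed over $j$. Hence $\mathbb P(\tau'\le t_k)=O(\varepsilon^\infty)$.

*Step* 3: Closing the induction. On $\{\tau\le t_{k-1},\ \tau'>t_k\}$ the process stays in $O'$ throughout $[t_{k-1},t_k]$. By Proposition 3.3(a) for $O'$ and Step 2,

$$\mathbb P\big(X_{t_k}\in B_\delta(a_1(p_k))\big)\ge p_k-O(\varepsilon^\infty).$$

By (4.5), the ball $B_\delta(a_0(p_k))$ has probability at least $1-p_k-O(\varepsilon^\infty)$. The two balls are disjoint, so (4.4) holds.

*Step* 4: Integration. By (4.2), $\lambda_\varepsilon(p')/\lambda_\varepsilon(p)\to1$ uniformly when $|p'-p|=o(\varepsilon)$. Thus (4.6) says that $\Theta_\varepsilon(p_{j+2})-\Theta_\varepsilon(p_{j+1})=(1+o(1))L$. Summation gives

$$\Theta_\varepsilon(p_k)-\Theta_\varepsilon(p_3)=(1+o(1))(t_k-t_3).\tag{4.7}$$

Since $\Theta_\varepsilon(q')\le e^{(\Lambda-1)/\varepsilon}$, the sequence $p_k$ passes $q'$ before $t_k$ reaches $e^{\Lambda/\varepsilon}$.

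For $q\in[\varepsilon^2,q_*]$ we have $\Theta_\varepsilon(q)\ge c\varepsilon^2\max(\Theta'_\varepsilon(0),\Theta'_\varepsilon(q))$. So $t_3$ and $\Theta_\varepsilon(p_3)$ are $o(\Theta_\varepsilon(q))$, and changing $q$ by $O(\varepsilon^\infty)$ changes $\Theta_\varepsilon(q)$ by a factor $1+o(1)$. By (4.3), the $q$-quantile of $\sigma$ lies between two grid times at which $p_k=q+O(\varepsilon^\infty)$. The theorem now follows from (4.7). □

## 5. The gradient case: consequences and examples.

### 5.1. *A convex example.*

The frozen diffusion can give the wrong mean even under the hypotheses of [10]. Let $d=1$, $D=(-1,1)$, $x_0=0$, and

$$U(x)=\frac{x^2}2+\frac{x^3}3+\frac{x^4}4,\qquad\Phi(x)=\theta x,\quad\theta>0.$$

Then $\Sigma=-m=1/(2+2\theta)$ and $G_0(x)-G_0(0)=\theta x/(2+2\theta)$. The minimizer of $U_0$ on $\partial D$ is $-1$. Theorem 4.3 gives $\mathbb E\tau_D/\mathbb E\tau_D(Y^\infty)\to e^{-\theta/(1+\theta)}$.

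### 5.2. *Cutoff, and failure of Kramers' law.*

In the setting of Theorem 4.6, put $\kappa=-H'(0)$. The equation $\nabla U(a_0(p))+p\Phi(a_0(p)-a_1(p))=0$ gives $a_0'(0)=\nabla^2U(a)^{-1}\Phi(a_1-a)$. Differentiating the critical values of $U_p$, we find

$$\kappa=\mathcal A(z-a)+\mathcal A(a_1-a)-\mathcal A(z-a_1)+\big\langle\Phi(z-a),\nabla^2U(a)^{-1}\Phi(a_1-a)\big\rangle.\tag{5.1}$$

COROLLARY 5.1. *Let the hypotheses of Theorem 4.6 hold.*

(a) *Suppose that $\kappa>0$, and put*

$$T_\varepsilon=\frac{\varepsilon}{2\kappa\lambda_\varepsilon(0)}.$$

*For $0<s<1$,*

$$\mathbb P(\sigma\le sT_\varepsilon)\sim\frac\varepsilon{2\kappa}\log\frac1{1-s},\qquad\mathbb P(\tau_{D_0}\le sT_\varepsilon)=O(\varepsilon).$$

*If $\bar q\le p_*$ and $H<H(0)$ on $(0,\bar q)$, then $\liminf\mathbb P(\sigma\le sT_\varepsilon)\ge\bar q$ for every $s>1$. In particular, if $\bar q=1$, then $\sigma/T_\varepsilon\to1$ and $\tau_{D_0}/T_\varepsilon\to1$ in probability.*

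(b) *Suppose that $\bar q\le p_*$ and $H$ is strictly increasing on $[0,\bar q]$, as is the case for small $\bar q$ if $\kappa<0$. Then $\mathbb P(\sigma\le e^{2H(q)/\varepsilon})\to q$ for $0<q<\bar q$. Hence $\varepsilon\log\sigma$ does not converge in probability to a constant.*

PROOF. In case (a), Laplace's method gives

$$\Theta_\varepsilon(\varepsilon x)\sim T_\varepsilon(1-e^{-2\kappa x})\quad(x>0),\qquad\Theta_\varepsilon(q)\sim T_\varepsilon\quad(0<q<\bar q).$$

The assertions on $\sigma$ follow from Theorem 4.6.

For $t_j\le sT_\varepsilon$ with $s<1$ we thus have $p_j=O(\varepsilon)$. By Proposition 3.5(c), the rate of $b_{p_j}+\varepsilon g_{p_j}$ in $B_R\cap D_0$ is then at most $C\lambda_\varepsilon(0)$. Summing Proposition 3.3(b) over the windows gives

$$\mathbb P(\tau_{D_0}\le sT_\varepsilon)\le O(\varepsilon^\infty)+C\lambda_\varepsilon(0)T_\varepsilon=O(\varepsilon).$$

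Since $\tau_{D_0}\le\sigma$, this completes (a).

In case (b), $\varepsilon\log\Theta_\varepsilon(q)\to2H(q)$. Apply Theorem 4.6 at levels slightly below and above $q$. □

The mechanism in (a) is that of thermal explosion in combustion theory. In units of $\varepsilon$ for the mass and $\varepsilon/\lambda_\varepsilon(0)$ for time, the escaped mass solves $\dot x=e^{2\kappa x}$, which blows up in finite time.

### 5.3. *The one-dimensional case.*

On the line, the full cutoff needs no condition on the branch beyond small $p$.

THEOREM 5.2. *Let $d=1$, let $\phi$ be strictly increasing, and let Assumption 4.4 hold with $U_0(a_1)<U_0(a)$. Then $\kappa>0$, and $\sigma/T_\varepsilon\to1$ and $\tau_{D_0}/T_\varepsilon\to1$ in probability.*

PROOF. We may assume $a<z<a_1$. Then $\kappa>0$ by (5.1), and $a_0'(0)>0$. By Corollary 5.1(a), only the upper bound on $\sigma$ remains to be shown.

Fix $q>0$ so small that $2q$ is admissible, $H<H(0)$ on $(0,2q]$, and $a<a_0(q)<z<a_1(q)$. Let $s$ be the first $t_k$ with $p_k\ge q$. Then $s\sim T_\varepsilon$ by (4.7). By (4.4) and Proposition 2.4(a), the law of $X_s$ tends to $(1-q)\delta_{a_0(q)}+q\delta_{a_1(q)}$. Moreover, $\beta_s\to b_q$ uniformly on $[-R,R]$, and $b_q>b$ because $\Phi$ is strictly increasing.

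Let $s'$ be the first time after $s$ at which $\min_{[-R,R]}(\beta_t-b)\le0$, or $s+e^{2H(0)/\varepsilon}$ if that is earlier. Let $Y$ have drift $b$, the same noise as $X$, and $Y_s=X_s$. By comparison and (2.1), $X\ge Y$ on $[s,s']$ with probability $1-o(1)$.

We need two facts about $Y$, uniformly for $t\in[s,s']$. First, $b(x)\ge c(a-x)$ for $x\le a$, so Itô's formula gives

$$\mathbb E(a-Y_t)_+^2\le\mathbb E(a-X_s)_+^2+C\varepsilon\to0.$$

Second, $\mathbb P(Y_t>z)\ge q-o(1)$. This follows from Propositions 3.3 and 3.5(c) for the well of $a_1$, whose depth exceeds $H(0)$.

Hence $(a-X_t)_+\to0$ in probability, and $\mathbb P(X_t>z)\ge q-o(1)$. By monotonicity of $\Phi$ and the moment bounds,

$$\beta_t(x)-b(x)=\mathbb E[\Phi(x-a)-\Phi(x-X_t)]\ge q[\Phi(x-a)-\Phi(x-z)]-o(1)\ge c_0>0$$

on $[s,s']\times[-R,R]$. As $\beta$ is continuous, this forces $s'=s+e^{2H(0)/\varepsilon}$.

On $[s,s']$, with probability $1-o(1)$, the process $X$ therefore dominates the diffusion with drift $b+c_0$ started from $X_s$. From $y\in[a,z]$, that diffusion reaches $a_1$ in mean time

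$$\frac2\varepsilon\int_y^{a_1}\!\int_{-\infty}^u\exp\Big\{\frac2\varepsilon\big[U_0(u)-U_0(w)-c_0(u-w)\big]\Big\}\,dw\,du.$$

On the region of integration $U_0(u)-U_0(w)\le H(0)$, with equality only at $(w,u)=(a,z)$. So the mean time is at most $e^{(2H(0)-c)/\varepsilon}=o(T_\varepsilon)$.

With probability $1-o(1)$, $X_s$ lies in $[a,z]$ or in $\Gamma_1$. Markov's inequality now gives $\mathbb P(\sigma>s+\eta T_\varepsilon)\to0$ for every $\eta>0$. □

### 5.4. *Weak attraction in higher dimensions.*

Let $U$ be a double well such that $V=-\nabla U$ satisfies Assumption 2.1. Denote its minima by $a,\bar a$ and its saddle by $\bar z$, and suppose $U(\bar a)<U(a)$. Take $x_0=a$ and $\Phi(x)=\theta x$, with $\theta>0$ small but independent of $\varepsilon$. Let $\Gamma_0,\Gamma_1$ be small closed balls around $a,\bar a$.

At $\theta=0$, the pair $(a,\bar a)$ is a stable configuration for every $p\in[0,1]$. By the implicit function theorem, $p_*=1$ is admissible for small $\theta$, and $a_i'(p)=O(\theta)$. Differentiating the critical values of $U_p$ gives, uniformly on $[0,1]$,

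$$H'(p)=-\theta\,\langle\bar z-a,\bar a-a\rangle+O(\theta^2).$$

By Corollary 5.1, the angle at $a$ between the saddle and the second minimum decides the exit law.

- If the angle is acute, then $\sigma/T_\varepsilon\to1$ and $\tau_{D_0}/T_\varepsilon\to1$ in probability.
- If the angle is obtuse, then $\frac\varepsilon2\log\sigma$ converges in law to $H(\mathcal U)$, where $\mathcal U$ is uniform on $[0,1]$. This limit has no atoms.

Both cases occur in every dimension $d\ge2$. Indeed, composing a double well with a diffeomorphism that equals the identity outside a compact set puts its critical points at any three prescribed distinct positions. Without interaction the passage time is asymptotically exponential in both cases, so an arbitrarily weak attraction changes the type of the exit law.
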